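\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\ra{\rightarrow}
\def\va{\varepsilon}
\def\ov{\overline}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\ii}{{\rm i}}
\newcommand{\by}[1]{\stackrel{{\rm (#1)}}{=}}

\newenvironment{proof}{{\it Proof.}}{\hfill $ \square $ \vskip 4mm}
\begin{document}
\title{On nuclearity and coamenability for\\
monoidally equivalent compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that nuclearity of the reduced $C^*$-algebra implies coamenability
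for every compact quantum group which is monoidally equivalent to a
coamenable one of type I, and for several related classes, in particular for
all compact quantum groups with the fusion rules of $SU(n)$. No trace is
assumed to exist. The main tool is a disjointness theorem for adjoint actions.
\end{abstract}

\section*{Introduction}

A theorem of Lance \cite{lance} asserts that a discrete group is amenable if
and only if its reduced $C^*$-algebra is nuclear. For a compact quantum group
$G$, the property corresponding to amenability is {\it coamenability}, that
is, boundedness of the counit on the reduced $C^*$-algebra $C_r(G)$, see
\cite{bmt}. One half of Lance's theorem carries over: if $G$ is coamenable then
$C_r(G)$ is nuclear. Whether the converse holds is a well-known question,
cf. \cite{bt}, \cite{tom1}.

The answer is positive if the Haar state is a trace, by work of Ruan
\cite{ruan} (see also \cite{tom1}), and more generally if $C_r(G)$ has some
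tracial state, see \cite{nv}, \cite{as}. The counit of a coamenable quantum
group is a trace, so the difficulty lies entirely in the traceless case. There
the results known to us concern particular families. For instance,
$L^{\infty }(G)$ is not injective for the free unitary quantum groups
(see \cite{dfy}), nor for the free orthogonal quantum groups $O_F^+$ when $F$
satisfies a certain norm inequality (see \cite{vv}).

The quantum groups $O_F^+$ are instances of a general construction. Two compact
quantum groups are {\it monoidally equivalent} if their representation
categories are equivalent as $C^*$-tensor categories, see \cite{bdv}. Thus every
unitary fiber functor on the representation category of a coamenable quantum
group $K$ produces a new quantum group $G$. In general $G$ is {\it not}
coamenable, and $C_r(G)$ may have no trace. Each $O_F^+$ arises in this way
from some $SU_q(2)$.

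In this paper we prove Lance's theorem for all the quantum groups $G$ obtained
like this, provided that $C(K)$ is of type I, or that a certain subalgebra
$X(K)$ of $C(K)$, which plays the role of the flag manifold, is scattered.
Nothing is assumed about the fiber functor. The result extends to categories
graded by an arbitrary discrete group. It applies to the quantum groups
monoidally equivalent to a $q$-deformed compact Lie group, to a product of such
a deformation with any coamenable quantum group of Kac type, or to a wreath
product of such a deformation with any discrete group. It also applies to every
compact quantum group having the fusion rules of $SU(n)$. We do {\it not}
settle the question for arbitrary compact quantum groups;
Remark \ref{limit} indicates where our hypotheses are used.

The proof takes place in the two linking algebras $B$ and $B'$ of the monoidal
equivalence. As in \cite{vv}, we embed $C_r(G)$ in their tensor product.
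Conjugation by the canonical unitaries gives an action of the dual of $G$ on
$B$ and an action of the dual of $K$ on $B'$. The second action has an
invariant state, and we study it in Section 2. For the first one we consider
stationary states, a tool used for discrete quantum groups in \cite{kksv}.
Each stationary state on $B$ couples $B'$ with the adjoint action on $C(K)$. In
Section 3 we prove that these couplings vanish on a large part of $B'$. This is
modelled on the classical disjointness of compact and weakly mixing systems,
and on the joinings of stationary systems, see \cite{fur}, \cite{fg}.

In the last two sections we draw the consequences. We construct a quantum
subgroup $H$ of $G$, whose Haar state is continuous on $C_r(G)$ and which fixes
certain operators attached to the stationary states. We then apply nuclearity to
the representation of $C_r(G)$ in $L^{\infty }(H)$, rather than to the regular
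representation. A comparison of two traces shows that the fiber functor preserves
dimensions, and this is equivalent to the coamenability of $G$.

\section{Preliminaries}

We collect here the facts on compact quantum groups and linking algebras that
we need; our general reference is \cite{nt}. Inner products are linear in the
first variable, and $\ot $ between $C^*$-algebras is the minimal tensor
product. If $T$ is an operator between finite dimensional spaces and $b$ is an
element of an algebra, we write $T$ for $T\ot 1$ and $b$ for $1\ot b$.

Let $G$ be a compact quantum group, with Hopf $*$-algebra ${\cal O}(G)$,
antipode $S$, counit $\va $ and Haar state $h$. We denote by $C_u(G)$, $C_r(G)$
and $L^{\infty }(G)$ the universal, reduced and von Neumann algebraic
completions of ${\cal O}(G)$. To a finite dimensional unitary representation
$u$ one associates a positive invertible operator $\rho $, such that
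\begin{equation}\label{rho}
(id\ot S^2)(u)=\rho u\rho ^{-1},\quad \rho T=T\rho ,\quad
\Tr (\rho T)=\Tr (\rho ^{-1}T),\qquad \forall \;T\in \End _G(u).
\end{equation}
These operators are natural in $u$ and multiplicative on tensor products. In an
orthonormal basis of eigenvectors of $\rho $ we have
$h(u_{ij}x)=\rho _i\rho _jh(xu_{ij})$ for all $x\in L^{\infty }(G)$. Together
with the unitarity of $u$, this gives
\begin{equation}\label{haar}
(\Tr \ot h)(\rho TY)=(\Tr \ot h)(\rho ^{-1}T\,uYu^*),
\end{equation}
for every $T\in \End _G(u)$ and every matrix $Y$ over $L^{\infty }(G)$.

If $G$ is coamenable, then $C_u(G)=C_r(G)$; this algebra is nuclear and is
denoted by $C(G)$. Moreover, $\ell ^{\infty }(\widehat{G})$ has left and right
invariant means, see \cite{bmt}, \cite{bt}. We will use the Kesten criterion
(\cite{nt}, Section 2.7): $G$ is coamenable if and only if the norm in $C_r(G)$
of the character $\chi _u=\sum _iu_{ii}$ equals $\dim u$, for every $u$. Note
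that this norm is always at most $\dim u$, and that it depends only on the
fusion rules.

From now on $K$ is a coamenable compact quantum group and $G$ is monoidally
equivalent to $K$. We identify their representation categories with a single
category ${\cal C}$. An object $U$ of ${\cal C}$ gives unitary representations
\[
k_U\in B(V_U)\ot {\cal O}(K),\qquad u_U\in B(W_U)\ot {\cal O}(G),
\]
whose operators $\rho $ will be denoted by $D_U$ and $Q_U$ respectively. The
operators $D_U^{\pm 1}$ and $Q_U^{\pm 1}$ all have the same trace $d_U$. We
choose orthonormal bases of eigenvectors, indexed by letters $a, c$ for $V_U$
and $i, j$ for $W_U$, and we write $D_a$ and $Q_i$ for the eigenvalues. The
index $U$ will often be omitted.

We recall the linking algebras from \cite{bdv} (see also \cite{bic}). Call a
family of matrices $(x_U)$ over an algebra {\it multiplicative} if it is
natural in $U$, equals $1$ on the unit object and satisfies
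$x_{U\ot U'}=(x_U)_{13}(x_{U'})_{23}$. There exist $*$-algebras ${\cal B}$ and
${\cal B}'$, spanned by the entries of multiplicative families of unitaries
\[
w_U\in B(W_U, V_U)\ot {\cal B},\qquad v_U\in B(V_U, W_U)\ot {\cal B}',
\]
with the following universal property. Unital algebra maps defined on
${\cal B}$ (respectively ${\cal B}'$) correspond to multiplicative families of
the same shape as $w$ (respectively $v$), and $*$-homomorphisms correspond to
unitary families. The families $k$ and $u$ have the same property. The
universal $C^*$-completions $B$ and $B'$ of ${\cal B}$ and ${\cal B}'$ are
nonzero.

For the conjugate object $\ov{U}$ we can choose bases, indexed by the same sets
as for $U$, in which $D_{\ov{U}}$ and $Q_{\ov{U}}$ have the eigenvalues
$D_a^{-1}$ and $Q_i^{-1}$, and
\begin{equation}\label{conj}
\begin{array}{ll}
v^{\ov{U}}_{ia}=(Q_i/D_a)^{1/2}v_{ia}^*,\quad &
w^{\ov{U}}_{ai}=(D_a/Q_i)^{1/2}w_{ai}^*,\\[1mm]
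u^{\ov{U}}_{ij}=(Q_i/Q_j)^{1/2}u_{ij}^*,\quad &
k^{\ov{U}}_{ac}=(D_a/D_c)^{1/2}k_{ac}^*.
\end{array}
\end{equation}
These formulae express naturality with respect to a standard solution of the
conjugate equations. The matrices in (\ref{conj}) being unitary, we obtain:
\begin{eqnarray}
&&\sum _iQ_iv_{ia}v_{ic}^*=\delta _{ac}D_a,\qquad
\sum _aD_a^{-1}v_{ia}^*v_{ja}=\delta _{ij}Q_i^{-1},\label{twv}\\
&&\sum _iQ_i^{-1}w_{ai}^*w_{ci}=\delta _{ac}D_a^{-1},\qquad
\sum _aD_ak_{ac}k_{ac}^*=D_c.\label{tww}
\end{eqnarray}
The family $D^{-1/2}v^*Q^{1/2}$ is multiplicative over the opposite algebra of
${\cal B}'$, and by (\ref{twv}) it is unitary over that algebra. Hence there is
a unital $*$-antihomomorphism
\begin{equation}\label{R}
R:B\ra B',\qquad R(w_{ai})=(Q_i/D_a)^{1/2}v_{ia}^*,\qquad
R(w^{\ov{U}}_{ai})=v_{ia}.
\end{equation}

We put ${\cal A}=B'\ot _{\max }B$, and regard $B$ and $B'$ as commuting
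subalgebras of ${\cal A}$. The next result is essentially contained in
\cite{vv}; we include the short argument.

\begin{lemma}\label{embed}
The assignment $u_U\mapsto v_Uw_U$ extends to an embedding of $C_r(G)$ in
${\cal A}$.
\end{lemma}
\begin{proof}
The family $vw$ is unitary and multiplicative, so it defines a
$*$-homomorphism $\iota :{\cal O}(G)\ra {\cal A}$. Similarly, $w\mapsto kw$ and
$v\mapsto v$ define a $*$-homomorphism $\delta :{\cal A}\ra C(K)\ot {\cal A}$.
It is injective, because $(\va \ot id)\delta =id$. Since the Haar state $h_K$
is faithful on $C(K)$, the positive map $(h_K\ot id)\delta $ is faithful. It
kills the entries of $v_Uw_U$ for every nontrivial irreducible $U$, so it sends
$\iota (x)$ to $h(x)1$. Thus $h$ defines a faithful state on the closure of
$\iota ({\cal O}(G))$, and this closure is $C_r(G)$.
\end{proof}

The adjoint action on $C(K)$ is given by the maps
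\[
\Gamma _U:C(K)\ra B(V_U)\ot C(K),\qquad \Gamma _U(x)=k_U^*xk_U.
\]
We denote by $X(K)$ the $C^*$-subalgebra of $C(K)$ generated by the entries of
all the matrices $k_U^*pk_U$, where $p$ is a spectral projection of $D_U$. It is
contained in the algebra of the quotient of $K$ by its maximal quantum subgroup
of Kac type, studied in \cite{tom2}. The identity
\[
(id\ot \Gamma _{U'})(k_U^*D_U^{\ii t}k_U)=
(k_{U\ot U'}^*D_{U\ot U'}^{\ii t}k_{U\ot U'})\,
(k_{U'}^*D_{U'}^{-\ii t}k_{U'})_{23}
\]
shows that $\Gamma _{U'}(X(K))\subseteq B(V_{U'})\ot X(K)$ for all $U'$.

A $C^*$-algebra is {\it scattered} if in each of its representations it
generates a direct sum of type I factors, see \cite{jen}. This property passes
to $C^*$-subalgebras, and it holds for separable $C^*$-algebras with countably
many classes of irreducible representations.

\begin{definition}
A coamenable compact quantum group $K$ is called admissible if $C(K)$ is of
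type I or $X(K)$ is scattered.
\end{definition}

\section{The adjoint action on the linking algebra}

For an object $U$ and $b\in B'$ we define
$\alpha _U(b)=v_U^*bv_U\in B(V_U)\ot B'$. This is natural in $U$, and
\begin{equation}\label{act}
\alpha _{U\ot U'}=(id\ot \alpha _{U'})\circ \alpha _U.
\end{equation}
A functional $m$ on $B'$ is called {\it invariant} if
$m(\alpha _U(b)_{ac})=\delta _{ac}m(b)$ for all $U, a, c$ and $b$. By the
universal property, $B'$ has a one-parameter group of automorphisms given by
$\sigma _t(v_{ia})=(D_a/Q_i)^{\ii t}v_{ia}$, and we have
\begin{equation}\label{cov}
\sigma _t(\alpha _U(b)_{ca})=(D_a/D_c)^{\ii t}\alpha _U(\sigma _t(b))_{ca}.
\end{equation}
For $G=K$, the second assertion of the next lemma appears in \cite{kksv}.

\begin{lemma}
There exist invariant states on $B'$. Each such state $m$ satisfies
\begin{equation}\label{kms}
m(v_{jc}b)=(D_c/Q_j)\,m(bv_{jc}),\qquad \forall \;b\in B'.
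\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi $ be any state on $B'$. For $b\in B'$, the natural family
$((id\ot \varphi )\alpha _U(b))_U$ is an element of
$\ell ^{\infty }(\widehat{K})$. Applying to it a mean which is invariant on the
appropriate side, we get a state on $B'$, which is invariant by (\ref{act}).

If $m$ is invariant, then
$\sum _im(v_{ia}^*v_{ja}bv_{ic})=\delta _{ac}m(v_{ja}b)$. We multiply by
$D_a^{-1}$ and sum over $a$. By (\ref{twv}) the result is
$Q_j^{-1}m(bv_{jc})=D_c^{-1}m(v_{jc}b)$.
\end{proof}

We fix an {\it extreme} point $m$ of the compact convex set of invariant
states. Let $N$ be the von Neumann algebra generated by $B'$ in the GNS
representation of $m$, acting on $L^2(N)$ with cyclic vector $\Omega $. We keep
the same notation for elements of $B'$ and for their images in $N$, and we
extend $m$ and $\alpha _U$ to $N$. The relation (\ref{kms}) is the KMS
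condition, so $\Omega $ is separating for $N$ and $\sigma $ extends to the
modular group of $m$. If $J$ is the modular conjugation, then $L^2(N)$ is an
$N$-bimodule with right action $\zeta b=Jb^*J\zeta $, and
$\Omega b=\sigma _{-\ii /2}(b)\Omega $ for $b\in {\cal B}'$. From (\ref{kms})
and the unitarity of $v$ we also get
\begin{equation}\label{transfer}
(\Tr \ot m)(D\,v^*Yv)=(\Tr \ot m)(QY),\qquad \forall \;Y\in B(W_U)\ot N.
\end{equation}

\begin{lemma}\label{koopman}
The formula $\kappa _{ca}(b\Omega )=\alpha _U(b)_{ca}\Omega $, $b\in N$, defines
a unitary $\kappa _U=(\kappa _{ca})$ on $V_U\ot L^2(N)$. We have
$\kappa _{U\ot U'}=(\kappa _{U'})_{23}(\kappa _U)_{13}$ and
\begin{equation}\label{twk}
(\kappa ^{\ov{U}}_{ca})^*=(D_a/D_c)^{1/2}\kappa _{ca},\qquad
\sum _aD_a\kappa _{ca}^*\kappa _{ca}=D_c.
\end{equation}
\end{lemma}
\begin{proof}
We have $\kappa _U(e\ot b\Omega )=\alpha _U(b)(e\ot \Omega )$ for $e\in V_U$.
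Since $\alpha _U$ is a $*$-homomorphism and $m$ is invariant, $\kappa _U$ is a
well-defined isometry. The formula for $\kappa _{U\ot U'}$ follows from
(\ref{act}). Hence the family $(\kappa _U^*)$ is multiplicative, and it is the
image of $(k_U)$ under a unital algebra map. In particular $\kappa _U$ is
invertible, hence unitary, so this algebra map is a $*$-homomorphism. It sends
$k_{ac}$ to $\kappa _{ca}^*$, and (\ref{twk}) is the image of the relations for
$k$ in (\ref{conj}) and (\ref{tww}).
\end{proof}

We define
\begin{eqnarray*}
&&{\cal L}_0=\{\zeta \in L^2(N)\;|\;\kappa ^U_{ca}\zeta =0
\mbox{ for all $U$ and all $a, c$ with }D_a\neq D_c\},\\
&&{\cal E}={\rm span}\{\alpha _U(b)_{ca}\;|\;U\in {\cal C},\;
b\in {\cal B}',\;D_a\neq D_c\}.
\end{eqnarray*}
By (\ref{twk}), ${\cal L}_0$ is the orthogonal complement of ${\cal E}\Omega $.
By (\ref{cov}), ${\cal E}$ is spanned by eigenvectors of $\sigma $. The
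following result says that the action is weakly mixing on ${\cal E}$.

\begin{proposition}\label{mixing}
If $b\in {\cal E}$ and $\zeta _1, \ldots , \zeta _r\in L^2(N)$, then
\[
\inf _U\;\frac{1}{d_U}\sum _{s=1}^r\sum _{a, c}(D_aD_c)^{1/2}
|\langle \alpha _U(b)_{ca}\Omega , \zeta _s\rangle |^2=0.
\]
\end{proposition}
\begin{proof}
On the space of Hilbert--Schmidt operators on $L^2(N)$ we consider the maps
\[
\Lambda _U(Y)=\frac{1}{d_U}\sum _{a, c}(D_aD_c)^{1/2}
\kappa _{ca}Y\kappa _{ca}^*.
\]
Put $\Xi =d_U^{-1/2}D^{1/2}$. Then $\Lambda _U$ is the compression of
conjugation by $\kappa _U$ along the isometry $Y\mapsto \Xi \ot Y$. So it is a
contraction, and Lemma \ref{koopman} gives
$\Lambda _{U\ot U'}=\Lambda _{U'}\Lambda _U$.

We first show that if $Y$ is fixed by all $\Lambda _U$, then $Y$ vanishes on
${\cal L}_0^{\perp }$. Since the compression does not decrease the norm of $Y$,
we have $\kappa _U(\Xi \ot Y)\kappa _U^*=\Xi \ot Y$. Hence $\kappa _U$ commutes
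with $D\ot Y^*Y$. If $F(\lambda )$ denotes the $\lambda $-eigenspace of the
compact operator $Y^*Y$, it follows that
\begin{equation}\label{shift}
\kappa _{ca}F(\lambda )\subseteq F(\lambda D_a/D_c).
\end{equation}
We prove that $F(\lambda )\subseteq {\cal L}_0$ for every eigenvalue
$\lambda >0$, by descending induction. Assume this is known for all larger
eigenvalues $\lambda '$. By (\ref{shift}), each $F(\lambda ')$ is then
invariant under the entries of all $\kappa _U$, and by (\ref{twk}) also under
their adjoints. So $\kappa _{ca}F(\lambda )$ is orthogonal to $F(\lambda ')$,
and (\ref{shift}) gives $\kappa _{ca}F(\lambda )=0$ whenever $D_a>D_c$. For
$\zeta \in F(\lambda )$ we have
\[
\sum _{a, c}\frac{D_a}{D_c}\|\kappa _{ca}\zeta \|^2\by{\ref{twk}}
(\dim V_U)\|\zeta \|^2=\sum _{a, c}\|\kappa _{ca}\zeta \|^2,
\]
and therefore $\kappa _{ca}\zeta =0$ also when $D_a<D_c$. This completes the
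induction, and shows that $Y$ vanishes on ${\cal L}_0^{\perp }$.

Now let $\theta =\langle \,\cdot \,, b\Omega \rangle b\Omega $, and let $Y_0$ be
the element of least norm in the closed convex hull of the operators
$\Lambda _U(\theta )$. Every $\Lambda _U$ preserves this convex set, so it fixes
$Y_0$. Being a contraction, it also satisfies $\Lambda _U^*(Y_0)=Y_0$. By the
above $Y_0b\Omega =0$, so
$\langle \Lambda _U(\theta ), Y_0\rangle =\langle \theta , Y_0\rangle =0$ for
all $U$, which forces $Y_0=0$. The expression in the statement is the value at
$\Lambda _U(\theta )$ of the continuous linear functional
$Y\mapsto \sum _s\langle Y\zeta _s, \zeta _s\rangle $. These values are
nonnegative, so their infimum is $0$.
\end{proof}

Let $Z_0$ be the set of all $z\in N$ such that $\alpha _U(z)$ commutes with
$D_U$ for every $U$. Equivalently, $z\Omega \in {\cal L}_0$. It is a von Neumann
subalgebra of $N$, and it is $\sigma $-invariant by (\ref{cov}). If $z\in Z_0$,
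then by (\ref{act}) the matrix $\alpha _{U\ot U'}(z)$ commutes with $D_U\ot 1$
as well as with $D_U\ot D_{U'}$. So it commutes with $1\ot D_{U'}$, which means
that the entries of $\alpha _U(z)$ belong to $Z_0$. We denote by $Z$ the algebra
of $\sigma $-fixed elements of $Z_0$. Using (\ref{cov}) again, we obtain
\begin{equation}\label{Z}
\alpha _U(Z)\subseteq B(V_U)\ot Z.
\end{equation}

\begin{lemma}\label{row}
Let $\xi =(\xi _i)$ be a scalar row vector such that the entries of $\xi v_U$
belong to $Z_0$. Then:\\[1mm]
(i) The components of $\xi $ in the eigenspaces of $Q$ have the same
property.\\
(ii) If $\xi Q=q\xi $ and $y=\xi v_U$, then $y_a=0$ unless $D_a=q$, and all
$y_a$ belong to $Z$.
\end{lemma}
\begin{proof}
We have $\sigma _t((\xi v)_a)=D_a^{\ii t}(\xi Q^{-\ii t}v)_a$, and $Z_0$ is
$\sigma $-invariant, so (i) follows.

For (ii), the relation (\ref{twv}) gives
$\sum _cD_c^{-1}y_c^*v_{ic}=q^{-1}\ov{\xi _i}$. Multiplying on the left by
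$v_{ia}^*$ and summing over $i$, we get
\[
\sum _cD_c^{-1}\alpha _U(y_c^*)_{ac}=q^{-1}y_a^*.
\]
Since $y_c^*\in Z_0$, only the terms with $D_c=D_a$ can be nonzero. Let $(e_c)$
be the basis of $V_U$, and for an eigenvalue $\lambda $ of $D$ put
$\eta _{\lambda }=\sum _{D_c=\lambda }e_c\ot y_c^*\Omega $. Then
$\kappa _U\eta _{\lambda }=(\lambda /q)\eta _{\lambda }$. As $\kappa _U$ is
unitary, $\eta _{\lambda }=0$ for $\lambda \neq q$. Thus $y_a=0$ unless
$D_a=q$, and so $\sigma _t(y_a)=(D_a/q)^{\ii t}y_a=y_a$.
\end{proof}

\section{A disjointness theorem for stationary states}

\begin{definition}
(i) A state $\nu $ on $B$ is called stationary if
\begin{equation}\label{stat}
(\Tr \ot \nu )(Q_U\,w_U^*bw_U)=d_U\nu (b),\qquad
\forall \;U\in {\cal C},\;b\in B.
\end{equation}
(ii) Let $X$ be one of the algebras $C(K)$, $X(K)$. A coupling of $X$ with $N$
is a state $\omega $ on $X\ot _{\max }N^{op}$ such that
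$\omega (1\ot b)=m(b)$ and
\begin{equation}\label{coup}
\omega (x\ot b)=\frac{1}{d_U}\sum _{a, c}(D_aD_c)^{1/2}\,
\omega (\Gamma _U(x)_{ac}\ot \alpha _U(b)_{ca}),
\end{equation}
for all $U\in {\cal C}$, $x\in X$ and $b\in N$.
\end{definition}

Since $C(K)$ is the universal completion of ${\cal O}(K)$, there is a
$*$-homomorphism $\Delta :C(K)\ra B\ot B'$ sending $k$ to $w_{12}v_{13}$. For a
state $\nu $ on $B$ we consider the map
\[
\Pi _{\nu }:C(K)\ra N,\qquad \Pi _{\nu }(x)=(\nu \ot id)\Delta (x).
\]

\begin{lemma}\label{gives}
If $\nu $ is stationary, then
$\omega _{\nu }(x\ot b)=\langle \Pi _{\nu }(x)\Omega b, \Omega \rangle $
defines a coupling of $C(K)$ with $N$.
\end{lemma}
\begin{proof}
The functional $\omega _{\nu }$ is a vector state for the commuting actions of
$\Delta (C(K))$ and $N^{op}$ on $L^2(B, \nu )\ot L^2(N)$, and clearly
$\omega _{\nu }(1\ot b)=m(b)$. By normality it is enough to check (\ref{coup})
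for $b\in {\cal B}'$. Put $\tilde{b}=\sigma _{-\ii /2}(b)$, so that
$\omega _{\nu }(x\ot b)=(\nu \ot m)(\Delta (x)\tilde{b})$. Omitting the leg
numbers, and using that $\tilde{b}$ commutes with $w$, we compute:
\begin{eqnarray*}
\lefteqn{\sum _{a, c}(D_aD_c)^{1/2}
\omega _{\nu }(\Gamma _U(x)_{ac}\ot \alpha _U(b)_{ca})}\\
&\by{\ref{cov}}&\sum _{a, c}D_a\,(\nu \ot m)
(\Delta (\Gamma _U(x)_{ac})\,\alpha _U(\tilde{b})_{ca})\\
&=&(\Tr \ot \nu \ot m)(D\,v^*w^*\Delta (x)\tilde{b}\,wv)\\
&\by{\ref{transfer}}&(\Tr \ot \nu \ot m)(Q\,w^*\Delta (x)\tilde{b}\,w)\\
&\by{\ref{stat}}&d_U(\nu \ot m)(\Delta (x)\tilde{b}),
\end{eqnarray*}
which is the required identity.
\end{proof}

The GNS space $L_{\omega }$ of a coupling $\omega $ is an $X$-$N$-bimodule, with
a cyclic vector $\eta $ such that
$\omega (x\ot b)=\langle x\eta b, \eta \rangle $. We denote by $X_{\omega }$ the
von Neumann algebra generated by $X$ on $L_{\omega }$. It commutes with the
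right action of $N$.

\begin{lemma}\label{atomic}
If $\omega $ is a coupling and $X_{\omega }$ is a direct sum of type I factors,
then $\omega (x\ot b)=0$ for all $x\in X$ and $b\in {\cal E}$.
\end{lemma}
\begin{proof}
We may assume that $\|x\|\leq 1$ and $\|b\|\leq 1$. Given $\epsilon >0$, choose
a projection $e\in X_{\omega }$ such that $eX_{\omega }e$ is finite dimensional
and $\|(1-e)\eta \|<\epsilon $. Let $f_1, \ldots , f_r$ be a basis of
$eX_{\omega }e$ consisting of matrix units. For $y\in N$ we have
\[
|\langle f_s\eta y, \eta \rangle |=|\langle f_s\eta , \eta y^*\rangle |\leq
m(y^*y)^{1/2}.
\]
So there are vectors $\zeta _s\in L^2(N)$ with
$\langle f_s\eta y, \eta \rangle =\langle y\Omega , \zeta _s\rangle $ for all
$y\in N$.

Fix an object $U$, put $\Xi =d_U^{-1/2}D^{1/2}$ and equip $B(V_U)$ with the
Hilbert--Schmidt norm. The Hilbert space $B(V_U)\ot L_{\omega }$ is a bimodule
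over $B(V_U)\ot X_{\omega }$ and $B(V_U)\ot N$, the vector $\Xi \ot \eta $ has
norm one, and (\ref{coup}) can be written as
\[
\omega (x\ot b)=\langle \Gamma _U(x)(\Xi \ot \eta )\alpha _U(b),\;
\Xi \ot \eta \rangle .
\]
Since $e$ commutes with the right action, replacing $\Gamma _U(x)$ by
$e\Gamma _U(x)e$ changes the right hand side by at most $2\epsilon $. Write
$e\Gamma _U(x)e=\sum _sT_s\ot f_s$, where $\|T_s\|\leq 1$, and let $Y_s$ be the
scalar matrix with entries
$(Y_s)_{ca}=\langle \alpha _U(b)_{ca}\Omega , \zeta _s\rangle $. Then
\begin{eqnarray*}
|\omega (x\ot b)|&\leq &2\epsilon +\sum _s|\Tr (\Xi T_s\Xi Y_s)|\\
&\leq &2\epsilon +\sum _s\|\Xi ^{1/2}T_s\Xi ^{1/2}\|_2\,
\|\Xi ^{1/2}Y_s\Xi ^{1/2}\|_2\\
&\leq &2\epsilon +\sum _s\Big(\frac{1}{d_U}\sum _{a, c}(D_aD_c)^{1/2}
|(Y_s)_{ca}|^2\Big)^{1/2}.
\end{eqnarray*}
Neither $r$ nor the vectors $\zeta _s$ depend on $U$. Taking the infimum over
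$U$ and using Proposition \ref{mixing}, we get
$|\omega (x\ot b)|\leq 2\epsilon $.
\end{proof}

\begin{lemma}\label{extreme}
If $\omega $ is an extreme point of the set of couplings of $X=C(K)$ with $N$,
then $X_{\omega }$ is a factor.
\end{lemma}
\begin{proof}
Let $z$ be a central projection of $X_{\omega }$, and put
$\omega _z(x\ot b)=\langle zx\eta b, \eta \rangle $. The maps $\Gamma _U$ are
inner, so they extend normally to $X_{\omega }$, and (\ref{coup}) remains true
for $x\in X_{\omega }$. Since $\Gamma _U(zx)=z\Gamma _U(x)$, the functional
$\omega _z$ satisfies (\ref{coup}).

The positive functional $m_z(b)=\omega _z(1\ot b)$ is dominated by $m$, so
$m_z(b)=\langle b\Omega , \zeta \rangle $ for some $\zeta \in L^2(N)$. Taking
$x=1$ in (\ref{coup}) we find $\sum _a(D_a/d_U)\kappa _{aa}^*\zeta =\zeta $.
This is a convex combination of vectors of norm at most $\|\zeta \|$, hence
$\kappa _{aa}^*\zeta =\zeta $ for all $a$. As $\kappa _U$ is unitary, it follows
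that $\kappa _{ac}^*\zeta =\delta _{ac}\zeta $, that is, $m_z$ is invariant. By
the extremality of $m$ we get $m_z=tm$ on $B'$, and then on $N$ by normality,
where $t=m_z(1)$.

Thus $\omega _z$ and $\omega _{1-z}$ are multiples of couplings, and their sum
is $\omega $. Hence $\omega _z=t\omega $. Since $z$ commutes with both actions
and $\eta $ is cyclic, we conclude that $z=t1$.
\end{proof}

We can now put these results together.

\begin{theorem}\label{disjoint}
If $K$ is admissible and $\nu $ is a stationary state on $B$, then
$\Pi _{\nu }(X(K))\subseteq Z_0$.
\end{theorem}
\begin{proof}
We claim that $\omega _{\nu }(x\ot b)=0$ for $x\in X(K)$ and $b\in {\cal E}$. If
$X(K)$ is scattered, we apply Lemma \ref{atomic} to the restriction of the
coupling given by Lemma \ref{gives}. If $C(K)$ is of type I, then by Lemmas
\ref{extreme} and \ref{atomic} every extreme coupling of $C(K)$ with $N$
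vanishes on $x\ot b$. The couplings form a weak$^*$ compact convex set, so the
claim follows from the Krein--Milman theorem.

Since $\sigma _{-\ii /2}({\cal E})={\cal E}$, the claim says that
$m(\Pi _{\nu }(x)b)=0$ for all $b\in {\cal E}$. Hence
$\Pi _{\nu }(x)^*\Omega \in ({\cal E}\Omega )^{\perp }={\cal L}_0$, and so
$\Pi _{\nu }(x)\in Z_0$.
\end{proof}

\section{A quantum subgroup attached to the stationary states}

The algebra ${\cal A}$ acts on $L^2(N)$ by
$(b'\ot b)\zeta =b'\zeta R(b)$. By Lemma \ref{embed} this restricts to a
representation of $C_r(G)$, which by (\ref{R}) is given by
\begin{equation}\label{pi}
u_{ij}\cdot \zeta =\sum _a(Q_j/D_a)^{1/2}\,v_{ia}\zeta v_{ja}^*.
\end{equation}
We consider the closed subspace
\[
{\cal L}=\{\zeta \in L^2(N)\;|\;z\zeta =\zeta z\mbox{ for all }z\in Z\}.
\]
It contains $\Omega $, because $Z$ is fixed by the modular group.

\begin{lemma}\label{rep}
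The subspace ${\cal L}$ is invariant under $C_r(G)$. If $\pi $ is the
corresponding representation on ${\cal L}$ and $\xi $ is a scalar row vector
such that the entries of $\xi v_U$ belong to $Z_0$, then
$\xi \pi (u_U)=\xi $.
\end{lemma}
\begin{proof}
The vectors (\ref{pi}) are the entries of the matrix
$vD^{-1/2}\zeta v^*Q^{1/2}$. Let $\zeta \in {\cal L}$ and $z\in Z$. The matrix
$\alpha _U(z)$ commutes with $D$, and by (\ref{Z}) it commutes with $\zeta $.
Therefore
\[
z\,vD^{-1/2}\zeta v^*=v\,\alpha _U(z)D^{-1/2}\zeta v^*=
vD^{-1/2}\zeta \,\alpha _U(z)v^*=vD^{-1/2}\zeta v^*z.
\]
So ${\cal L}$ is invariant under ${\cal O}(G)$, and hence under $C_r(G)$.

For the second assertion we may assume, by Lemma \ref{row}(i), that
$\xi Q=q\xi $. Put $y=\xi v$. For $\zeta \in {\cal L}$,
Lemma \ref{row}(ii) gives
\begin{eqnarray*}
\sum _i\xi _i\,u_{ij}\cdot \zeta &=&(Q_j/q)^{1/2}\sum _ay_a\zeta v_{ja}^*\\
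&=&(Q_j/q)^{1/2}\,\zeta \sum _ay_av_{ja}^*\\
&=&(Q_j/q)^{1/2}\xi _j\zeta \;=\;\xi _j\zeta ,
\end{eqnarray*}
as required.
\end{proof}

We pass from $\pi $ to the quantum subgroup which it generates, as in the
construction of Hopf images (cf. \cite{bb}). Let $\pi ^{*n}$ be the
representation of $C_r(G)$ obtained by composing $\pi ^{\ot n}$ with the
iterated comultiplication $\Delta _G^{(n-1)}$, and let
$\varpi =\bigoplus _{n\geq 1}\pi ^{*n}$. The representation
$(\varpi \ot \varpi )\Delta _G$ is a direct sum of representations $\pi ^{*n}$,
so $\Delta _G$ descends to the $C^*$-algebra $\varpi (C_r(G))$. In this way we
obtain a compact quantum group $H$, with
${\cal O}(H)=\varpi ({\cal O}(G))$, and a $*$-homomorphism
\[
\lambda _H:C_r(G)\ra L^{\infty }(H).
\]
We write $\End _H(W_U)$ for the algebra of endomorphisms of the representation
$\varpi (u_U)$ of $H$. Since
$\pi ^{*n}(u)=\pi (u)_{12}\cdots \pi (u)_{1, n+1}$, an operator on $W_U$ belongs
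to $\End _H(W_U)$ if and only if it commutes with $\pi (u_U)$.

\begin{proposition}\label{fixed}
Assume that $K$ is admissible, and let $p$ be the projection onto an eigenspace
of $D_U$.\\[1mm]
(i) If $\nu $ is a stationary state on $B$ and $A=(id\ot \nu )(w_U^*pw_U)$,
then $Q^sAQ^{-s}$ belongs to $\End _H(W_U)$ for every real $s$.\\
(ii) If $\nu '$ is a state on $B'$ such that
\begin{equation}\label{statleft}
(\Tr \ot \nu ')(Q_{U'}^{-1}\,v_{U'}b\,v_{U'}^*)=d_{U'}\nu '(b),\qquad
\forall \;U'\in {\cal C},\;b\in B',
\end{equation}
then $A'=(id\ot \nu ')(v_Upv_U^*)$ belongs to $\End _H(W_U)$.
\end{proposition}
\begin{proof}
Let $\lambda $ be the eigenvalue corresponding to $p$.

(i) Define a row vector $\xi $ for the object $\ov{U}\ot U$ by
\[
\xi _{(i, j)}=\sum _{D_a=\lambda }\nu (w^{\ov{U}}_{ai}w_{aj})
\by{\ref{conj}}(\lambda /Q_i)^{1/2}A_{ij}.
\]
The entry of $\xi v_{\ov{U}\ot U}$ with index $(c, c')$ is
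\[
\Pi _{\nu }\Big(\sum _{D_a=\lambda }k^{\ov{U}}_{ac}k_{ac'}\Big)
\by{\ref{conj}}(\lambda /D_c)^{1/2}\,\Pi _{\nu }((k^*pk)_{cc'}),
\]
and it belongs to $Z_0$ by Theorem \ref{disjoint}. By Lemma \ref{rep} we have
$\xi \pi (u_{\ov{U}\ot U})=\xi $, which in view of (\ref{conj}) means that
$\pi (u)^*A\pi (u)=A$. By Lemma \ref{row}(i) the same argument applies to
$\xi Q_{\ov{U}\ot U}^{-s}$, and this has the effect of replacing $A$ by
$Q^sAQ^{-s}$.

(ii) Put $\nu =\nu '\circ R$. By (\ref{R}) we have
\[
R((w^{\ov{U}}_{aj})^*\,b\,w^{\ov{U}}_{ai})=v_{ia}R(b)v_{ja}^*,\qquad
\forall \;b\in B,
\]
and likewise for any other object. So (\ref{statleft}) for $U'$ gives
(\ref{stat}) for $\ov{U'}$, and $\nu $ is stationary. Taking $b=1$, we see that
the operator which (i) associates to $\nu $, $\ov{U}$ and the eigenvalue
$\lambda ^{-1}$ is the transpose of $A'$. Since $A'$ is self-adjoint, this is its
entrywise conjugate $\ov{A'}$. By (i), the operator $Q^{1/2}\ov{A'}Q^{-1/2}$
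commutes with $\pi (u_{\ov{U}})=Q^{1/2}(\pi (u_{ij})^*)_{i, j}Q^{-1/2}$. Hence
$\ov{A'}$ commutes with $(\pi (u_{ij})^*)_{i, j}$, that is, $A'$ commutes with
$\pi (u_U)$.
\end{proof}

\section{The inequality $\dim W_U\leq \dim V_U$ and applications}

\begin{proposition}\label{ineq}
Assume that $K$ is admissible and that $\lambda _H$ extends to a unital
completely positive map $E:{\cal A}\ra L^{\infty }(H)$. Then
$\dim W_U\leq \dim V_U$ for every object $U$.
\end{proposition}
\begin{proof}
Let $h_H$ be the Haar state of $H$, put $\hat{u}=(id\ot \lambda _H)(u_U)$, and
let $P$ be the operator $\rho $ of this representation of $H$. The quotient map
${\cal O}(G)\ra {\cal O}(H)$ commutes with the antipodes. So (\ref{rho}) gives
$Q\hat{u}Q^{-1}=P\hat{u}P^{-1}$, that is,
\[
C:=P^{-1}Q\in \End _H(W_U).
\]
In particular $C$ commutes with $P$, and it is positive. Below, (\ref{rho}) and
(\ref{haar}) are always applied to $H$.

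Let $\nu $ and $\nu '$ be the restrictions of the state $h_H\circ E$ to $B$ and
$B'$. The subalgebra $C_r(G)$ lies in the multiplicative domain of $E$. For
$b\in B$ and $b'\in B'$, the equality $u=vw$ gives $w^*bw=u^*bu$ and
$vb'v^*=ub'u^*$. Hence
\begin{eqnarray*}
(\Tr \ot \nu )(Q\,w^*bw)&=&(\Tr \ot h_H)(PC\,\hat{u}^*E(b)\hat{u})\\
&\by{\ref{haar}}&\Tr (P^{-1}C)\,\nu (b)\;\by{\ref{rho}}\;d_U\nu (b),\\[1mm]
(\Tr \ot \nu ')(Q^{-1}vb'v^*)&=&
(\Tr \ot h_H)(P^{-1}C^{-1}\,\hat{u}E(b')\hat{u}^*)\\
&\by{\ref{haar}}&\Tr (PC^{-1})\,\nu '(b')\;\by{\ref{rho}}\;d_U\nu '(b').
\end{eqnarray*}
This holds for every $U$, so Proposition \ref{fixed} applies to $\nu $ and
$\nu '$.

Let $p$ be the projection onto an eigenspace of $D$, with eigenvalue $\lambda $
and dimension $n_p$. The positive operators
\[
A_p=(id\ot \nu )(w^*pw),\qquad A'_p=(id\ot \nu ')(vpv^*)
\]
belong to $\End _H(W_U)$. From $vpv^*=u(w^*pw)u^*$ we obtain
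$(id\ot E)(vpv^*)=\hat{u}\,(id\ot E)(w^*pw)\,\hat{u}^*$. We compute:
\begin{eqnarray*}
\Tr (PCA_p)&\by{\ref{haar}}&\Tr (P^{-1}CA'_p)\;\by{\ref{rho}}\;\Tr (QA'_p)
\;\by{\ref{twv}}\;\lambda n_p,\\
\Tr (PC^{-1}A_p)&\by{\ref{rho}}&\Tr (Q^{-1}A_p)\;\by{\ref{tww}}\;
\lambda ^{-1}n_p.
\end{eqnarray*}
Since $P$ and $C$ are commuting positive operators, we have
$2P\leq \lambda ^{-1}PC+\lambda PC^{-1}$, and therefore
$\Tr (PA_p)\leq n_p$. The operators $A_p$ add up to $1$, so summation over $p$
gives $\Tr (P)\leq \dim V_U$. Finally,
$2\dim W_U\leq \Tr (P+P^{-1})=2\Tr (P)$.
\end{proof}

Recall that a unital $C^*$-algebra $A$ has the {\it weak expectation property}
if, for every unital $C^*$-algebra containing $A$ as a unital subalgebra, the
canonical map $A\ra A^{**}$ extends to a unital completely positive map on the
larger algebra. Nuclear $C^*$-algebras have this property, see \cite{lance}. We
arrive at our main result.

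\begin{theorem}\label{main}
Let $G$ be a compact quantum group which is monoidally equivalent to an
admissible compact quantum group $K$. The following are equivalent:\\[1mm]
(i) $G$ is coamenable.\\
(ii) $C_u(G)$ is nuclear.\\
(iii) $C_r(G)$ is nuclear.\\
(iv) $C_r(G)$ has the weak expectation property.
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow $(ii) was recalled in the Preliminaries,
(ii)$\Rightarrow $(iii) holds because nuclearity passes to quotients, and
(iii)$\Rightarrow $(iv) was noted above.

Assume (iv). By Lemma \ref{embed} there is a unital completely positive map
${\cal A}\ra C_r(G)^{**}$ which is the identity on $C_r(G)$. Composing it with
the normal extension of $\lambda _H$, we get a map $E$ as in
Proposition \ref{ineq}. The norm of a character depends only on the fusion
rules and $K$ is coamenable, so
\[
\dim W_U\leq \dim V_U=\|\chi _{k_U}\|=\|\chi _{u_U}\|\leq \dim W_U
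\]
for every $U$. By the Kesten criterion, $G$ is coamenable.
\end{proof}

Recall that a grading of ${\rm Rep}\,G$ by a discrete group $\Sigma $ assigns to
each irreducible representation a degree in $\Sigma $, in such a way that all
irreducible components of $U\ot U'$ have degree $\deg (U)\deg (U')$. By a
subcategory we will mean a full subcategory closed under direct sums, tensor
products, conjugates and subobjects.

\begin{corollary}\label{graded}
Let $G$ be a compact quantum group such that ${\rm Rep}\,G$ is graded by a
discrete group $\Sigma $. Assume that every object of the neutral component lies
in a subcategory which is equivalent, as a $C^*$-tensor category, to the
representation category of an admissible compact quantum group. If $C_r(G)$ is
nuclear, then $G$ is coamenable.
\end{corollary}
\begin{proof}
We may assume that every element of $\Sigma $ occurs as a degree. A subcategory
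of ${\rm Rep}\,G$ corresponds to a Hopf $*$-subalgebra ${\cal O}(G_1)$ of
${\cal O}(G)$. There is a conditional expectation $C_r(G)\ra C_r(G_1)$, which
kills the coefficients of the irreducible representations outside the
subcategory. In particular $C_r(G_1)$ is nuclear. By Theorem \ref{main} and the
Kesten criterion, the quantum group $G_0$ corresponding to the neutral component
is coamenable.

The counit of $G_0$, composed with the conditional expectation, is thus a state
on $C_r(G)$. On ${\cal O}(G)$ it is the composition of the canonical trace of
$\mathbb{C}[\Sigma ]$ with the surjective $*$-homomorphism
\[
{\cal O}(G)\ra \mathbb{C}[\Sigma ],\qquad
u_{ij}\mapsto \delta _{ij}\deg (u)\quad (u\mbox{ irreducible}).
\]
Hence this homomorphism extends to a surjection $C_r(G)\ra C_r^*(\Sigma )$. So
$C_r^*(\Sigma )$ is nuclear, and $\Sigma $ is amenable by \cite{lance}. The
trivial character of $C_r^*(\Sigma )$ pulls back to the counit of $G$, which is
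therefore bounded on $C_r(G)$.
\end{proof}

We turn to examples. Let $K_q$, with $0<q\leq 1$, be the Drinfeld--Jimbo
deformation of a compact connected Lie group. It is coamenable (see \cite{nt})
and $C(K_q)$ is of type I (see \cite{soi}), so $K_q$ is admissible. Moreover,
$X(K_q)$ is contained in the algebra of the quantum flag manifold for $q<1$, and
that algebra has finitely many irreducible representations by \cite{sd}. For
$q=1$ we have $X(K_q)=\mathbb{C}$. So $X(K_q)$ is scattered.

If $K'$ is a coamenable quantum group of Kac type, then
$X(K_q\times K')=X(K_q)\ot 1$. Thus $K_q\times K'$ is admissible, although its
$C^*$-algebra need not be of type I.

For a discrete group $\Sigma $, let $K_q\wr \Sigma $ be the compact quantum
group whose Hopf $*$-algebra is the smash product
${\cal O}(K_q)^{\ot \Sigma }\# \mathbb{C}[\Sigma ]$ for the shift action. Its
representation category is graded by $\Sigma $, and the neutral component is the
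directed union of the representation categories of the finite powers of $K_q$.

From these facts, Theorem \ref{main} and Corollary \ref{graded} we obtain:

\begin{corollary}
Let $G$ be monoidally equivalent to one of the quantum groups $K_q$,
$K_q\times K'$, $K_q\wr \Sigma $ above. Then $C_r(G)$ is nuclear if and only if
$G$ is coamenable.
\end{corollary}

In type $A$ the hypothesis can be read off from the fusion rules alone.

\begin{corollary}
Let $G$ be a compact quantum group with the fusion rules of $SU(n)$, for some
$n\geq 2$. Then $C_r(G)$ is nuclear if and only if $G$ is coamenable.
\end{corollary}
\begin{proof}
By \cite{kw} and its $C^*$-version in \cite{jor}, the category ${\rm Rep}\,G$ is
obtained from ${\rm Rep}\,SU_q(n)$, for some $0<q\leq 1$, by twisting the
associativity constraint with a $3$-cocycle of the grading group
$\mathbb{Z}/n\mathbb{Z}$. The twist does not affect the neutral component, which
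is the representation category of the $q$-deformation of $PSU(n)$. So
Corollary \ref{graded} applies.
\end{proof}

\begin{remark}\label{limit}{\em
The coamenability of $K$ is used throughout, but the additional condition of
admissibility is used only in the proof of Theorem \ref{disjoint}. We do not know
whether that theorem holds for every coamenable $K$. If it does, then so does
Theorem \ref{main}, with the same proof.}
\end{remark}

\end{document}
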